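\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Integrating Products of Distributions in Path Integrals to All Loop Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate every dimensionally regularized Feynman integral of a quantum-mechanical path integral whose action is at most quadratic in the velocities, for any number of loops and coordinates, at zero or finite temperature. Each integral has a finite limit in one dimension. The limit is a finite sum of elementary time integrals, in which certain two-loop subdiagrams are replaced by the numbers $\pm1/8$. Summing the diagrams proves coordinate invariance to all orders and identifies the Hamiltonian. For actions quartic in the velocities the limit need not exist: we exhibit a four-loop correlation function with a pole.
\end{abstract}

\maketitle

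\section{Introduction}

The perturbation expansion of a path integral in curvilinear coordinates contains products of $\delta$-functions and step functions, to which distribution theory assigns no value. Kleinert and Chervyakov \cite{KC1,KC2} defined them by continuing the time axis to $D=1-\varepsilon$ dimensions \cite{tHV}. In Ref.~\cite{KC2} they evaluated in configuration space the integrals needed for the ground-state energy of a model with one coordinate, and verified coordinate invariance up to three loops. All these integrals have at most two vertices.

The method was later condensed into rules for partial integration \cite{KC3}. Bastianelli, Corradini and van Nieuwenhuizen extended it to curved spaces and finite time intervals, and found that it produces a term $\hbar^2R/8$ in the Hamiltonian \cite{BCvN}. It has since been used in four-loop calculations \cite{BC} and for transition amplitudes \cite{CCM}. A different set of rules follows from time slicing \cite{dB}. Invariance under volume-preserving transformations was studied without dimensional regularization in Ref.~\cite{JF}.

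Two general facts are known beyond fixed orders. First, dimensionally regularized amplitudes obey the action principle as meromorphic functions of $D$ \cite{BM}. Second, only one- and two-loop subdiagrams are superficially divergent in $D=1$. It is therefore accepted that different schemes differ by a potential of order $\hbar^2$, fixed by a two-loop comparison \cite{BSvN}. Individual diagrams, however, are still evaluated one at a time, by looking for partial integrations which make the limit $D\to1$ harmless. We know of no formula for the limit of a general diagram, nor of a proof that it always exists.

In this note we give the formula and the proof (Theorem 1). As a consequence, the accepted statement about the Hamiltonian is proved to all orders (Theorem 2). We also show that the restriction to two velocities per vertex cannot be relaxed to four (Theorem 3).

\section{Problem with Products of Distributions}

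A harmonic oscillator of frequency $m$ has the correlation functions
\begin{equation}
\Delta(\tau)=\frac{e^{-m|\tau|}}{2m},\qquad
\dot\Delta(\tau)=-\frac{{\rm sgn}\,\tau}{2}\,e^{-m|\tau|},\qquad
\partial_\tau\partial_{\tau'}\Delta(\tau-\tau')=\delta(\tau-\tau')-m^2\Delta(\tau-\tau').
\label{lines}
\end{equation}
We mark a derivative with respect to the position of a vertex by a \emph{dot} on the adjacent end of the line. The three functions are lines with zero, one and two dots.

The simplest way to give a value to a diagram $G$ made of such lines is the following.
\begin{enumerate}
\item Replace each line with two dots by $\delta-m^2\Delta$ and multiply out.
\item Drop the terms in which the $\delta$-functions form a closed loop. In the other terms, use the $\delta$-functions to merge vertices.
\item Put $\dot\Delta(0)=0$, and integrate the remaining bounded function.
\end{enumerate}
We call the result $W_G$. These are the time-slicing rules of Ref.~\cite{dB} with $\delta(0)$ omitted. They are elementary, but when applied to the classical action they are not coordinate invariant. They also disagree with dimensional regularization. For example, they give $-7/(32m)$ for $\int\Delta^2\ddot\Delta^2$, whereas Ref.~\cite{KC2} finds $-3/(32m)$. Our task is to determine this difference for every diagram.

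\section{Model Systems}

We put $\hbar=1$ and consider the euclidean action
\begin{equation}
{\cal A}=\int d\tau\Big[\tfrac12 g_{ij}(q)\dot q^i\dot q^j-iA_i(q)\dot q^i+V(q)\Big],\qquad
g_{ij}=\delta_{ij}+h_{ij},\qquad V=\tfrac12\sum_i m_i^2(q^i)^2+V_{\rm int},
\label{action}
\end{equation}
with any number of coordinates and all $m_i>0$. Here $h_{ij}$, $A_i$ and $V_{\rm int}$ are formal power series in a coupling $\lambda$ which vanish at $\lambda=0$ and have polynomial coefficients. This covers the loop expansion around a nondegenerate minimum, and in particular the model of Ref.~\cite{KC2}.

In $D$ dimensions, $\dot q^i\dot q^j$ becomes $\partial_\mu q^i\partial_\mu q^j$. A single $\dot q^i$ becomes $n_\mu\partial_\mu q^i$, where $n$ is the unit vector along the time axis. The terms $\delta^{(D)}(0)$ from the measure are zero. Each vertex thus carries at most two dots. Two dots at a vertex are contracted with each other, and a single dot is contracted with $n$. We call a connected diagram of this kind \emph{admissible}.

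Each line $e$ has its own mass $m_e>0$. Each vertex may carry a factor $e^{iE_v\tau_v}$, with real energies of sum zero, so that correlation functions are included. Couplings and symmetry factors are not counted as part of a diagram.

Let $G$ have $L$ loops and line momenta $k_e$, and let ${\cal N}(k)$ be the numerator produced by the dots. Its Feynman integral is
\begin{equation}
F_G(D)=\int_0^\infty\prod_e d\alpha_e\,e^{-\sum_e\alpha_em_e^2}
\int\prod_{l=1}^L\frac{d^D\ell_l}{(2\pi)^D}\;{\cal N}(k)\,e^{-\sum_e\alpha_ek_e^2}.
\label{def}
\end{equation}
The Gaussian integral depends on $D$ through the power $-D/2$ of a determinant and through a polynomial. This defines it for complex $D$, and linear substitutions valid for all positive integers $D$ remain valid. We shall see that the $\alpha$-integral converges for ${\rm Re}\,D<0$. Elsewhere $F_G$ is defined by analytic continuation.

At inverse temperature $\beta<\infty$, the energies $E_v$ and the time components of the loop momenta are multiples of $2\pi/\beta$. In that case $W_G$ is formed with the periodic $\Delta(\tau)$.

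\section{Feynman Diagrams and Their Values}

A \emph{$\theta$-subdiagram} is a set of lines with the following two properties.
\begin{enumerate}
\item The lines form three paths between two distinct branch vertices, and the paths have no other vertex in common.
\item Every vertex on these paths has two dots, both on lines of the set.
\end{enumerate}
Exactly two line ends of a $\theta$-subdiagram have no dot, one at each branch vertex. We put $\sigma(\theta)=+1$ if they belong to the same path, and $\sigma(\theta)=-1$ otherwise.

If $S$ is a set of $\theta$-subdiagrams without common vertices, $G/S$ denotes the diagram in which each of them is shrunk to one vertex without dots. The energies of the merged vertices are added, and all other lines are kept.

\medskip
\noindent\textbf{Theorem 1.} \emph{For every admissible diagram $G$ and every $\beta\le\infty$, the function $F_G(D)$ is holomorphic at $D=1$, and}
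\begin{equation}
F_G(1)=\sum_S\;W_{G/S}\prod_{\theta\in S}\frac{\sigma(\theta)}8 .
\label{main}
\end{equation}
\emph{The sum runs over all sets of pairwise vertex-disjoint $\theta$-subdiagrams, including the empty set.}
\medskip

For $\beta=\infty$, each time ordering of the vertices in $W_{G/S}$ gives a product of integrals of exponentials. Hence $F_G(1)$ is a rational function of the masses and energies. A vacuum diagram with equal masses is a rational number times a power of $m$, at any loop order.

We give some examples with $\beta=\infty$ and equal masses. Write $\Delta_\mu=\partial_\mu\Delta$, $\Delta_0=\Delta(0)$ and $J_r=\int d^Dx\,\Delta^r$. At $D=1$ one has $\Delta_0=1/(2m)$ and $J_r=2\Delta_0^r/(rm)$. Formula (\ref{main}) gives
\begin{align}
\int d^Dx\,\Delta^r\Delta_{\mu\nu}^2&\;\to\;-2m^2\Delta_0^{r+1}+m^4J_{r+2}+\tfrac r8\Delta_0^{r-1},\label{ex1}\\
\int d^Dx\,\Delta^r\Delta_\mu\Delta_\nu\Delta_{\mu\nu}&\;\to\; m^4J_{r+3}-\tfrac18\Delta_0^{r},\label{ex2}
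\end{align}
since the first diagram has $r$ overlapping $\theta$-subdiagrams and the second has one. For $r=2$ in (\ref{ex1}) and $r=1$ in (\ref{ex2}), these are the values $-3/(32m)$ and $-1/(32m)$ of Ref.~\cite{KC2}.

For an example with four vertices, take a square of doubly dotted lines together with its two undotted diagonals. There are two overlapping $\theta$-subdiagrams, both with $\sigma=+1$. Ordering $W_G$ by the number of factors $-m^2\Delta$, we obtain
\begin{equation}
F_G(1)=\frac1m\Big(-\frac12+\frac{11}{48}-\frac5{72}+\frac1{96}\Big)+\frac28\,\Delta_0=-\frac{59}{288\,m}.
\end{equation}

The sum of all diagrams is described by the next result. Here $g=\det g_{ij}$, and $R$ is the scalar curvature, positive for a sphere.

\medskip
\noindent\textbf{Theorem 2.} \emph{To every order in $\lambda$, the corrections to the free energy and the correlation functions of polynomials in $q$, computed from (\ref{action}) in the limit $D\to1$, are those of the Hamiltonian}
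\begin{equation}
\hat H=\tfrac12\,g^{-1/4}(\hat p_i-A_i)\,g^{1/2}g^{ij}\,(\hat p_j-A_j)\,g^{-1/4}+V+\tfrac18R .
\label{ham}
\end{equation}
\emph{In particular, the free energy and the correlation functions of scalars are invariant under all coordinate transformations $q=q'+O(\lambda)$ with polynomial coefficients.}
\medskip

One might expect the limit $D\to1$ to define all products of the functions (\ref{lines}). It does not.

\medskip
\noindent\textbf{Theorem 3.} \emph{There is an action with $O(D)$-invariant interactions of fourth order in the first derivatives for which a four-point function has a pole at $D=1$ at four loops.}

\section{Sector Representation}

We first make the singularities of (\ref{def}) explicit. The sectors and the rescaling are those of Speer and of Breitenlohner and Maison \cite{Speer,BM}. We derive the properties that we need. Until the end of Sec.~\ref{any} we take $\beta=\infty$.

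A set of lines is a \emph{block} if it is a single line, or if any two of its lines lie on a common circuit inside it. Every set of lines splits uniquely into maximal blocks. Given distinct values $\alpha_e$, we build a family ${\cal F}$ of blocks, called a forest. We start with the maximal blocks of $G$. From each member $\gamma$ we delete the line $s(\gamma)$ with the largest $\alpha$, add the maximal blocks of the remainder to ${\cal F}$, and repeat.

Any two members are nested or have no common line, and each line is $s(\gamma)$ for exactly one $\gamma$. The sector of all $\alpha$ leading to ${\cal F}$ is parametrized by
\begin{equation}
\alpha_e=\prod_{\gamma\ni e}u_\gamma^2,
\end{equation}
with $0<u_\gamma<\infty$ for the maximal members and $0<u_\gamma<1$ for the others. Let $I_\gamma$, $V_\gamma$, $L_\gamma$ and $d_\gamma$ be the numbers of lines, vertices, loops and dots of $\gamma$, where only dots on lines of $\gamma$ are counted.

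Remove the lines $s(\gamma)$ with $L_\gamma\ge1$. By induction, the remaining lines form a spanning tree of $G$ which restricts to a spanning tree of each member. We route the external energies through this tree and choose $\ell_\gamma=k_{s(\gamma)}$, for $L_\gamma\geq1$, as loop momenta. Then $\ell_\gamma$ flows only through lines of $\gamma$. In terms of $y_\gamma=\sqrt{\alpha_{s(\gamma)}}\,\ell_\gamma$, the rescaled line momenta $\kappa_e=\sqrt{\alpha_e}\,k_e$ are
\begin{equation}
\kappa_e=\sum_{\gamma\ni e,\;L_\gamma\ge1}B_{e\gamma}\,y_\gamma\prod_{e\in\gamma'\subsetneq\gamma}u_{\gamma'}
\;+\;P_e\,n\prod_{\gamma'\ni e}u_{\gamma'} .
\label{kappa}
\end{equation}
Here $B_{e\gamma}\in\{0,\pm1\}$, and $P_e$ is a sum of external energies. Since ${\cal N}$ is homogeneous in each $k_e$, the sector contributes
\begin{equation}
\int\prod_{\gamma\in{\cal F}}2\,du_\gamma\,u_\gamma^{2I_\gamma-DL_\gamma-d_\gamma-1}\,f(u;D),\qquad
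f=e^{-\sum\alpha_em_e^2}\int\prod\frac{d^Dy_\gamma}{(2\pi)^D}\,{\cal N}(\kappa)\,e^{-\sum\kappa_e^2}.
\label{sector}
\end{equation}
Because $\kappa_{s(\gamma)}=y_\gamma$, the quadratic form in the exponent is at least $\sum y_\gamma^2$. Hence $f$ is entire in $D$ and smooth for all real $u$, including $u_\gamma=0$. The masses make $f$ and its derivatives decrease rapidly in the unbounded variables.

Now reverse the signs of $u_\gamma$ and of all $y_{\gamma'}$ with $\gamma'\subseteq\gamma$. By (\ref{kappa}), this reverses $\kappa_e$ for $e\in\gamma$ and leaves the other $\kappa_e$ unchanged. So $f$ has parity $(-1)^{d_\gamma}$ in $u_\gamma$. If $\gamma$ is a single line $e$ without a loop, then $\kappa_e$ contains a factor $u_\gamma$, and $f$ contains $u_\gamma^{d_\gamma}$. Extracting these factors, we write the integrand as $\prod u_\gamma^{\omega_\gamma-1}\tilde f$, where $\tilde f$ is smooth and even in each variable, and
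\begin{equation}
\omega_\gamma=2\quad(L_\gamma=0),\qquad\qquad
\omega_\gamma=2I_\gamma-DL_\gamma-2\lfloor d_\gamma/2\rfloor\quad(L_\gamma\ge1).
\label{omega}
\end{equation}
Since $d_\gamma\le2I_\gamma$, the integral (\ref{def}) converges absolutely for ${\rm Re}\,D<0$.

Suppose that every vertex has at most two dots. With $I_\gamma=V_\gamma+L_\gamma-1$ we get, for $L_\gamma\ge1$,
\begin{equation}
\omega_\gamma=(2-D)L_\gamma-2+2j_\gamma,\qquad j_\gamma=V_\gamma-\lfloor d_\gamma/2\rfloor\ge0 .
\label{omega2}
\end{equation}
Thus ${\rm Re}\,\omega_\gamma>-2$ for ${\rm Re}\,D<2$. As $\tilde f$ is even, the continuation to this half-plane is obtained by using in each variable
\begin{equation}
\int_0^1du\,u^{\omega-1}\tilde f(u)=\frac{\tilde f(0)}{\omega}+\int_0^1du\,u^{\omega-1}\big[\tilde f(u)-\tilde f(0)\big].
\label{sub}
\end{equation}
Integrals over $u>1$ need no subtraction and are counted with the second term.

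A pole at $D=1$ requires $\omega_\gamma(1)=L_\gamma-2+2j_\gamma=0$, that is, $L_\gamma=2$ and $d_\gamma=2V_\gamma$. A block with two loops consists of three paths between two vertices. Hence \emph{only $\theta$-subdiagrams can produce poles at $D=1$}, and for them $\omega_\theta=2\varepsilon$.

We also need the rule for cancelling a denominator. Let ${\rm Re}\,D<0$. A factor $k_e^2+m_e^2$ in ${\cal N}$ acts on the integrand of (\ref{def}) as $-\partial/\partial\alpha_e$, so the $\alpha_e$-integral gives the value at $\alpha_e=0$. If $e$ joins two different vertices, this is the integrand of the diagram with $e$ contracted. If $e$ begins and ends at the same vertex, and $k_e$ occurs nowhere else in ${\cal N}$, the value is proportional to $\lim\alpha_e^{-D/2}=0$. This is the rule $\delta^{(D)}(0)=0$.

\section{Integrals over Three Distributions}
\label{three}

Consider two vertices joined by three lines of equal mass, with $k_1+k_2+k_3=0$ and $Q_i=k_i^2+m^2$. Let $\langle{\cal N}\rangle$ denote the integral of ${\cal N}/(Q_1Q_2Q_3)$. The cancellation rule and the identity $2k_1\!\cdot\!k_2=Q_3-Q_1-Q_2+m^2$ give
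\begin{equation}
\langle1\rangle=J_3,\qquad\langle Q_i\rangle=\Delta_0^2,\qquad
\langle Q_iQ_j\rangle=0\quad(i\ne j),\qquad\langle Q_i^2\rangle=-m^2\Delta_0^2 .
\end{equation}
At $D=1$ we have $m^4J_3=1/12$ and $m^2\Delta_0^2=1/4$. Therefore
\begin{align}
X&\equiv\int d^Dx\,\Delta\,\Delta_{\mu\mu}\Delta_{\nu\nu}=\langle k_1^2k_2^2\rangle=m^4J_3-2m^2\Delta_0^2\;\to\;-\tfrac5{12},\label{X}\\
Y&\equiv\int d^Dx\,\Delta\,\Delta_{\mu\nu}^2=\langle(k_1\!\cdot\!k_2)^2\rangle=\tfrac14\big(m^4J_3-5m^2\Delta_0^2\big)\;\to\;-\tfrac7{24},\label{Y}\\
Z&\equiv\int d^Dx\,\Delta_\mu\Delta_\nu\Delta_{\mu\nu}=\langle(k_1\!\cdot\!k_3)(k_2\!\cdot\!k_3)\rangle=\tfrac14\big(m^4J_3-m^2\Delta_0^2\big)\;\to\;-\tfrac1{24}.
\end{align}
The integrals $Y$ and $Z$ are the two $\theta$-diagrams with three lines, with $\sigma=+1$ and $\sigma=-1$. The rule $W$ gives them the values $m^4J_3-2m^2\Delta_0^2=-5/12$ and $m^2\int\Delta\dot\Delta^2=1/12$. In both cases
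\begin{equation}
F_\theta(1)-W_\theta=\sigma(\theta)/8 .
\label{basic}
\end{equation}
These two-loop values are known \cite{BCvN}. We now show that no other $D$-dimensional integral is ever needed.

\section{Integrals over Any Number of Distributions}
\label{any}

\subsection{Reduced diagrams}

We split the numerator of each doubly dotted line as
\begin{equation}
k_\mu k_\nu=\delta_{\mu\nu}(k^2+m^2)-\delta_{\mu\nu}m^2+T_{\mu\nu}(k),\qquad
T_{\mu\nu}(k)=k_\mu k_\nu-\delta_{\mu\nu}k^2 ,
\label{split}
\end{equation}
and call the three terms $\delta$-, $m$- and $T$-lines. The tensor $T$ vanishes identically in one dimension.

Let $a$ be an assignment of one of the three terms to each doubly dotted line. If the $\delta$-lines contain a closed loop, the integral is zero by the cancellation rule. Otherwise we contract them and obtain a diagram $G_a$. In it we count an $m$-line as having no dots and a $T$-line as having two. Then $F_G=\sum_aF_{G_a}$, where $F_{G_a}$ includes the factors $-m_e^2$ and a factor $D$ for each closed loop of Kronecker symbols.

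At most two $\delta$-lines meet at a vertex, so they form disjoint paths. Such a path has at most two further dots. They sit at its ends, and if there are two, they are contracted with each other through the path. Hence $G_a$ is \emph{reduced} in the following sense: all doubly dotted lines are $T$-lines, each vertex has at most two dots, and two dots at one vertex are contracted with each other. Single dots may be contracted with $n$ or with single dots elsewhere.

Let $\gamma$ be a block without $T$-lines in a reduced diagram. Then $d_\gamma\le I_\gamma$, and we claim that
\begin{equation}
\omega_\gamma(1)>0 .
\label{pos}
\end{equation}
Indeed, (\ref{omega}) gives $\omega_\gamma(1)\ge I_\gamma-L_\gamma=V_\gamma-1$. If $V_\gamma=1$, the block is one closed line and $\omega_\gamma=2-D$. It follows that every $\theta$-subdiagram of a reduced diagram contains a $T$-line.

It also follows that a reduced diagram $K$ without $T$-lines converges absolutely at $D=1$. There its $\alpha$-integrand is a time integral over heat kernels and their first derivatives. Integrating first over the $\alpha_e$ turns these into $\Delta$ and $\dot\Delta$. The exchange is allowed because each kernel has a sign independent of $\alpha_e$. A closed line with one dot gives zero. Thus $F_K(1)=W_K$ for such diagrams.

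\subsection{The limit of a reduced diagram}

\noindent\textbf{Lemma.} \emph{For every reduced diagram $K$, the function $F_K$ is holomorphic at $D=1$, and}
\begin{equation}
F_K(1)=\sum_SW_{K/S}\prod_{\theta\in S}\rho(\theta).
\label{lemma}
\end{equation}
\emph{Here $S$ runs over the sets of vertex-disjoint $\theta$-subdiagrams which together contain all $T$-lines. The number $\rho(\theta)$ does not depend on masses, energies, or the rest of $K$.}
\medskip

\noindent\emph{Proof.} Fix a forest ${\cal F}$ and apply (\ref{sub}) in every variable. Let $S$ be the set of $\theta$-subdiagrams in ${\cal F}$ for which the pole term is chosen. Two of them cannot be nested, since a member properly contained in another has fewer loops. They therefore have no common line. They have no common vertex either, since its two dots would lie on lines of both.

The term belonging to $S$ is $(2\varepsilon)^{-|S|}$ times a linear functional, holomorphic at $D=1$, of the function $\tilde f$ taken at $u_\theta=0$ for all $\theta\in S$.

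At $u_\theta=0$ the masses of $\theta$ drop out. By (\ref{kappa}), the $\kappa_e$ with $e\in\theta$ then contain no energies and only the $y_\gamma$ with $\gamma\subseteq\theta$. These $y_\gamma$ occur in no other line. Moreover, all indices of $\theta$ are contracted inside $\theta$. The Gaussian integral therefore factorizes:
\begin{equation}
\tilde f\,\big|_{u_\theta=0,\;\theta\in S}=\tilde f_{\rm out}\prod_{\theta\in S}\tilde f_\theta .
\label{fact}
\end{equation}
The factor $\tilde f_\theta$ depends only on $D$ and the $u_\gamma$ with $\gamma\subsetneq\theta$. The factor $\tilde f_{\rm out}$ depends on the \emph{outer} members of ${\cal F}$, those not contained in any $\theta\in S$.

At $D=1$ each factor is an ordinary one-dimensional Gaussian integral, and it vanishes identically if it contains a $T$-line. Every $\tilde f_\theta$ contains one. Hence $\tilde f_\theta/(2\varepsilon)$ is holomorphic, and each pole is cancelled by its own zero. This proves that $F_K$ is holomorphic at $D=1$. If some $T$-line lies outside $S$, then $\tilde f_{\rm out}$ supplies a further zero, and the term vanishes in the limit.

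Suppose now that $S$ contains all $T$-lines. An outer member either has no $T$-line, or properly contains some $\theta\in S$ and so has at least three loops. In both cases $\omega_\gamma(1)>0$, by (\ref{pos}) or (\ref{omega2}). The outer integrals therefore converge without subtraction.

The part of the spanning tree outside $S$ is a spanning tree of $K/S$, and the outer $\kappa_e$ are the rescaled momenta of $K/S$. Shrinking $\theta$ does not change the outer exponents in (\ref{sector}) at $D=1$, because $2I_\theta-L_\theta-d_\theta=0$. So the outer integral is the integral (\ref{def}) for $K/S$ at $D=1$, restricted to the region of parameters described by the outer members.

It remains to sum over the forests containing $S$. Fix distinct values of the $\alpha_e$ outside $S$, and take those inside $S$ smaller than all of them. The members of $S$ are vertex-disjoint, so a block which properly contains some $\theta\in S$ also contains a line outside $S$. The construction of the forest therefore deletes no line of $\theta$ until $\theta$ itself has become a member. The resulting forest contains $S$, and its outer members depend only on the outer $\alpha_e$. Conversely, every point of the outer region of a forest containing $S$ arises in this way, as one sees by taking the $u_\theta$ small.

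Thus the outer regions cover the parameter space of $K/S$ exactly once, and the forests inside the $\theta\in S$ can be chosen independently. The outer sum is $F_{K/S}(1)=W_{K/S}$. The sum inside $\theta$ is the limit of the continued integrals of $\tilde f_\theta/(2\varepsilon)$, which we call $\rho(\theta)$. \hfill$\square$

\subsection{Proof of Theorem 1}

By the Lemma, $F_G=\sum_aF_{G_a}$ is holomorphic at $D=1$. Take a $\theta$-subdiagram of $G_a$ and restore the $\delta$-lines which were contracted into its vertices. Each vertex becomes a path, with the two dotted line ends attached at its extremities. At a branch vertex, the undotted end is attached somewhere along this path. The result is a $\theta$-subdiagram of $G$. Each term of (\ref{lemma}) for $G_a$ thus belongs to a unique set $S$ of vertex-disjoint $\theta$-subdiagrams of $G$.

Fix such a set $S$. A doubly dotted line outside $S$ touches no vertex of $S$, so the assignments inside and outside can be summed independently. Outside, only $\delta$- and $m$-lines are allowed, and their sum is $W_{G/S}$.

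Inside $\theta$, consider an assignment with at least one $T$-line. The diagram $\theta_a$ has two loops, and each of its lines lies on a circuit. Its only possible $\theta$-subdiagram is therefore $\theta_a$ itself. The Lemma applied to $\theta_a$ gives $F_{\theta_a}(1)=\rho(\theta_a)$ if $\theta_a$ is a $\theta$-diagram, and zero otherwise. The assignments without $T$-lines add up to $W_\theta$. Hence
\begin{equation}
F_G(1)=\sum_SW_{G/S}\prod_{\theta\in S}c(\theta),\qquad c(\theta)=F_\theta(1)-W_\theta ,
\label{almost}
\end{equation}
where $c(\theta)$ is independent of masses and energies.

To find $c(\theta)$, take zero energies and equal masses. Each of the three paths then carries a single momentum $k$. Put $\zeta(k)=k^2/(k^2+m^2)$. A path with $r$ inner vertices equals $\zeta^r$ times a single line with the same two outer ends. This remains true when the $T$-terms are dropped, since each doubly dotted line then becomes $\delta_{\mu\nu}\zeta$. The integrand of $c(\theta)$ is therefore that of the corresponding three-line diagram, multiplied by $\zeta(k_1)^{r_1}\zeta(k_2)^{r_2}\zeta(k_3)^{r_3}$.

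Now insert $\zeta=1-m^2/(k^2+m^2)$. Each factor $1/(k^2+m^2)$ is an additional undotted line. A term with such a factor is a sum of reduced two-loop diagrams which contain a $T$-line but have too few dots to be $\theta$-diagrams. It vanishes at $D=1$ by the Lemma. Only the three-line diagram remains, and (\ref{basic}) gives $c(\theta)=\sigma(\theta)/8$. This proves (\ref{main}) for $\beta=\infty$.

For finite $\beta$, Poisson's formula inserts into the Gaussian integral the sum
\begin{equation}
\sum_{z_\gamma\in\mathbb Z}\exp\Big(i\beta\sum_\gamma \xi_\gamma\,n\!\cdot\!y_\gamma\Big),\qquad
\xi_\gamma=z_\gamma\Big/\prod_{\gamma'\supseteq\gamma}u_{\gamma'} .
\end{equation}
The quadratic form in $y$ is bounded above and below on the sector. After the $y$-integration, each term is therefore a polynomial in the $\xi_\gamma$ times a factor bounded by $\exp(-C\sum\xi_\gamma^2)$, with $C>0$. A term with $z_\gamma\ne0$ vanishes with all derivatives when $u_{\gamma'}\to0$ for some $\gamma'\supseteq\gamma$. In the unbounded variables the sum grows at most polynomially, and it is damped by the masses.

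Thus $f$ is still smooth and rapidly decreasing, with the same parities. At $u_\theta=0$ only $z_\gamma=0$ survives for $\gamma\subseteq\theta$, so (\ref{fact}) holds with the same $\tilde f_\theta$. The cancellation rule is unchanged, and the diagrams without $T$-lines give $W$ with the periodic $\Delta$. The rest of the proof applies word for word. \hfill$\square$

\section{Sum over All Diagrams}

We now prove Theorem 2. By Theorem 1, the perturbation series is a sum over pairs $(G,S)$. In the Wick expansion, such a pair is specified by choosing disjoint groups of vertices, contracting each group into a $\theta$-diagram, and contracting the remaining legs arbitrarily. The remaining legs of a group carry no dots. Each group thus acts as a vertex of an additional potential $\Delta V(q)$, and the sum over groups exponentiates. The series is therefore that of the action with potential $V+\Delta V$, evaluated by the rule $W$.

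Here $-\Delta V$ is the sum of all $\theta$-diagrams with weights $\sigma/8$, with the remaining legs set equal to $q$. An inner vertex of a path contributes $-h_{ij}(q)$, so the sum over the length of the path is $1-h+h^2-\dots$, the inverse metric. A branch vertex contributes $-\frac12\partial_kg_{ij}$, where $k$ labels its undotted end. Of the six ways to join the ends of two branch vertices, two have $\sigma=+1$ and four have $\sigma=-1$. Hence
\begin{equation}
\Delta V=-\frac12\cdot\frac14\cdot\frac18\,\big(2g^{kc}g^{ia}-4g^{ka}g^{ic}\big)\,g^{jb}\,\partial_kg_{ij}\,\partial_cg_{ab}
=\frac18\,g^{ij}\,\Gamma^k_{il}\,\Gamma^l_{jk},
\label{dV}
\end{equation}
where the last step follows by inserting the Christoffel symbols.

It is known that the rule $W$ corresponds to Weyl ordering \cite{dB}. We recall the argument in our notation. Write $\dot q=-ip+\eta$, where $\eta$ is contracted only with itself and produces the $\delta$-lines. Since closed $\delta$-loops are dropped, the merged vertices are the connected tree diagrams in $\eta$. Their sum is the stationary value of $\frac12\eta^2$ plus the interaction. In terms of $v=\eta-ip$, this is
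\begin{equation}
\mathop{\rm stat}_v\Big[\tfrac12(v+ip)^2+\tfrac12h_{ij}v^iv^j-iA_iv^i\Big]+V_{\rm int}+\Delta V
=\tfrac12g^{ij}(p_i-A_i)(p_j-A_j)-\tfrac12p^2+V_{\rm int}+\Delta V .
\label{hint}
\end{equation}

The remaining lines $\Delta$, $\dot\Delta$ and $-m^2\Delta$ are the time-ordered correlation functions of the oscillator operators $\hat q$ and $-i\hat p$ at different times. At equal times, the values $\Delta(0)$, $0$ and $-m^2\Delta(0)$ are their symmetrized expectation values. These are exactly the contractions in Wick's theorem for a product of Weyl-ordered polynomials. Our series is therefore the Dyson series for the oscillator perturbed by the Weyl-ordered form of (\ref{hint}).

Finally we use the operator identity \cite{Weyl,dB}
\begin{equation}
\tfrac12\big[g^{ij}(p_i-A_i)(p_j-A_j)\big]_{\rm Weyl}+\tfrac18g^{ij}\Gamma^k_{il}\Gamma^l_{jk}
=\tfrac12g^{-1/4}\hat\pi_i\,g^{1/2}g^{ij}\,\hat\pi_j\,g^{-1/4}+\tfrac18R,
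\end{equation}
with $\hat\pi_i=\hat p_i-A_i$. It is usually stated for $A_i=0$. The general case follows because each side differs from $\frac12\hat\pi_ig^{ij}\hat\pi_j$ by a function independent of $A_i$. Together with (\ref{dV}), the identity yields the Hamiltonian (\ref{ham}).

Under a transformation $q=t(q')$, the map $\Psi\mapsto(\det\partial t)^{1/2}\,\Psi\circ t$ is an invertible formal series of differential operators with polynomial coefficients. It conjugates (\ref{ham}) into the same expression built from the transformed $g_{ij}$, $A_i$ and $V$, and it takes a scalar $O$ to $O\circ t$. The perturbation series for the free energy and the correlation functions are unchanged by such a conjugation. \hfill$\square$

\section{Interactions with Four Velocities}

To prove Theorem 3, take $\beta=\infty$ and ten oscillators $\phi_{1,2,3}$, $\psi_{1,2,3}$, $\chi_{1,\dots,4}$ of equal frequency, with the interaction
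\begin{equation}
\lambda_1\,\phi_3(\partial\phi_1\!\cdot\!\partial\chi_1)(\partial\phi_2\!\cdot\!\partial\chi_2)
+\lambda_2\,\psi_3(\partial\psi_1\!\cdot\!\partial\chi_3)(\partial\psi_2\!\cdot\!\partial\chi_4)
+\lambda_3\,\phi_3\psi_3(\partial\phi_1\!\cdot\!\partial\psi_1)(\partial\phi_2\!\cdot\!\partial\psi_2).
\end{equation}
Consider the coefficient of $\lambda_1\lambda_2\lambda_3$ in the correlation function of $\chi_1,\dots,\chi_4$ at energies $(E,-E,E,-E)$, with $E\ne0$. Each field occurs exactly twice, so there is a single Wick contraction. It has four loops, and consists of two three-line diagrams joined at the vertex $\lambda_3$. Up to a sign and the factor $E^4/(E^2+m^2)^4$, it equals $M_{\mu\nu}M_{\mu\nu}$, where in the notation of Sec.~\ref{three}
\begin{equation}
M_{\mu\nu}=n_\rho n_\sigma\langle k_{1\mu}k_{1\rho}k_{2\nu}k_{2\sigma}\rangle,\qquad
\langle k_{1\mu}k_{1\rho}k_{2\nu}k_{2\sigma}\rangle
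=b_1\delta_{\mu\rho}\delta_{\nu\sigma}+b_2(\delta_{\mu\nu}\delta_{\rho\sigma}+\delta_{\mu\sigma}\delta_{\nu\rho}).
\end{equation}
The two traces are $X=D(Db_1+2b_2)$ and $Y=D[b_1+(D+1)b_2]$. Solving for the coefficients gives
\begin{equation}
b_1+2b_2=\frac{X+2Y}{D(D+2)},\qquad b_2=\frac{DY-X}{D(D+2)(D-1)} .
\end{equation}
We have $M_{\mu\nu}=(b_1+2b_2)n_\mu n_\nu+b_2(\delta_{\mu\nu}-n_\mu n_\nu)$, and $Y-X\to1/8$ by (\ref{X}) and (\ref{Y}). Therefore
\begin{equation}
M_{\mu\nu}M_{\mu\nu}=(b_1+2b_2)^2+(D-1)\,b_2^2=\frac1{576\,(D-1)}+O(1).
\end{equation}
This proves Theorem 3. \hfill$\square$

The example shows where the bound of two dots per vertex was used. With four dots, two singular subdiagrams can be tied together by their indices. The factorization (\ref{fact}) then fails, and two poles meet only one zero.

\section{Summary}

For actions at most quadratic in the velocities, every dimensionally regularized Feynman integral is finite at $D=1$ and is given by formula (\ref{main}). Its evaluation requires only a list of the $\theta$-subdiagrams and integrals over exponentials. The formula extends the three-loop results of Ref.~\cite{KC2} to all diagrams, in curved space, with a vector potential and at finite temperature. It implies coordinate invariance to all orders, with the Hamiltonian (\ref{ham}). With four velocities at a vertex the limit can diverge. Our results concern the terms of the perturbation series and not its convergence. We have not treated Dirichlet boundary conditions or interactions cubic in the velocities.

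\end{document}
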